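\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{hypo}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Rh}{\mathcal R_h}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title[High order linearly implicit methods for the Landau--Lifshitz equation]
{High order linearly implicit methods for the Landau--Lifshitz equation with arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct linearly implicit finite element methods of every order for the Landau--Lifshitz equation. Following an idea of Dujardin and Lacroix-Violet, the coefficient that makes the problem nonlinear is replaced, inside a collocation method, by an auxiliary variable with an explicit and strongly stable update. A time step costs one linear system and satisfies an exact energy balance. With $s$ Gauss points and elements of degree $r$, we prove that the $H^1$ error on smooth solutions is $O(\tau^{s+1}+h^r)$, uniformly down to zero damping. We also prove that, for every initial datum of finite energy, the same methods converge along subsequences to a weak solution. Neither result requires a relation between the time step $\tau$ and the mesh size $h$. Both include the Schr\"odinger map flow and the harmonic map heat flow into the sphere. To our knowledge, linear methods with both kinds of convergence were known only up to order two and for positive damping.
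\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dujardin and Lacroix-Violet introduced a class of linearly implicit methods of arbitrary order in \cite{DL22}, and analysed it for semilinear heat and Schr\"odinger equations in \cite{DL23}. Their methods extend the relaxation scheme of Besse \cite{Besse}. The nonlinear coefficient in a collocation method is replaced by auxiliary variables, which obey an explicit recursion that is exact on polynomials and has spectral radius less than one. We apply this idea to a quasilinear problem, where the coefficient multiplies the derivatives of highest order. This is the Landau--Lifshitz equation
\begin{equation}\label{eq:LL}
\partial_t m=B(m)H,\qquad |m|=1,\qquad m(0)=m^0,
\end{equation}
where
\begin{equation}\label{eq:B}
B(\gamma)w=-\beta\,\gamma\times w-\alpha\,\gamma\times(\gamma\times w).
\end{equation}
The unknown $m$ maps $[0,T]\times\Omega$ to $\R^3$, and the effective field $H$ is minus the gradient of an energy $\E$ at $m$. In the simplest model, $H=\Delta m$ with Neumann boundary conditions. After rescaling time, we may assume that the damping $\alpha$ and the precession coefficient $\beta$ lie in $[0,1]$. In micromagnetics $\beta=1$, and $\alpha$ is often of size $10^{-2}$ or smaller. The case $\alpha=0$ is the Schr\"odinger map flow, and the case $\beta=0$ is the harmonic map heat flow. Weak solutions exist for all times \cite{SSB,AS}, but they need not be unique \cite{AS}.

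The numerical analysis of \eqref{eq:LL} has followed two lines. The first one concerns convergence to weak solutions. It includes the midpoint scheme of Bartels and Prohl \cite{BP}, which is nonlinear, the tangent plane scheme of Alouges \cite{Alouges}, which is linear and of order one, and the variant of the latter in \cite{AKST}, which is formally of order almost two. The second line concerns error bounds for smooth solutions. We mention the linearized Euler scheme of \cite{Gao}, and the time discretizations of orders up to five in \cite{LSZ}, which dissipate a scalar auxiliary energy. These analyses use the parabolic smoothing provided by $\alpha>0$.

Two works are closest to ours. Akrivis, Feischl, Kov\'acs and Lubich \cite{AFKL} proved optimal $H^1$ error bounds for linearly implicit tangent plane schemes based on backward difference formulas of orders one to five. They assume a relation between $\tau$ and $h$. For the orders three, four and five, they also need the damping to exceed approximately $0.09$, $0.40$ and $4.43$, respectively. Ald\'e, Feischl and Praetorius \cite{AFP} obtained, for $\alpha>0$, a linear scheme that converges unconditionally to weak solutions and with order two in time to smooth ones. These results leave the following question. Is there, for every order, a method with one linear system per step that dissipates the energy, keeps its order for all values of the damping, and still converges when the solution is not smooth?

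We answer this question positively. For all integers $s,r\geq1$, we define one method with the following properties, none of which requires a relation between $\tau$ and $h$.
\begin{itemize}
\item It is well defined and satisfies an exact energy balance (Proposition \ref{prop:energy}).
\item On smooth solutions, its $H^1$ error is $O(\tau^{s+1}+h^r)$, uniformly for $\alpha,\beta\in[0,1]$ (Theorem \ref{th:smooth}).
\item For every unit field $m^0\in H^1$ and all $\alpha,\beta\in[0,1]$, it converges along subsequences to a weak solution (Theorem \ref{th:weak}).
\end{itemize}
The energy may contain anisotropy, stray field, Dzyaloshinskii--Moriya and constant-in-time applied field terms. As in \cite{AFKL,AFP}, the constraint $|m|=1$ is not imposed exactly on the numerical solution, and is recovered in the limit.

The analysis rests on two observations. First, the operator $B(\gamma)$ is nonnegative for every field $\gamma$, of unit length or not. We freeze both occurrences of $m$ in $B(m)$ and test the error equation with the error in the effective field. This gives an $H^1$ estimate whose constants do not depend on $\gamma$, so that no maximum norm bound on the numerical solution is needed. The argument is a discrete relative of the $H^1$ uniqueness proofs in \cite{McG,DS}. That Gauss methods with an extrapolated coefficient retain a quadratic energy law is well known, see \cite{ALL,SMB}.

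Second, the passage to weak solutions requires the frozen coefficient to approach the stage values strongly in $L^2(0,T;H^1)$. Low order schemes obtain this from their numerical dissipation, of which Gauss methods have none. A viscous term with a prescribed coefficient, as in \cite{AKST}, limits the order. We let the coefficient be one more explicitly updated variable, driven by the accumulated distance between the frozen coefficient and the stage values. It is no larger than the error bound when the solution is smooth, and it supplies the missing compactness otherwise. This device is in the spirit of the residual based viscosities for conservation laws \cite{JSH,GPP}.

The methods and the functional setting are presented in Section \ref{sec:methods}. Section \ref{sec:smooth} deals with smooth solutions. It treats the consistency errors in Section \ref{subsec:cons} and the linear step in Section \ref{subsec:step}. The error bound is stated in Section \ref{subsec:result} and proved in Section \ref{subsec:proof}. Weak solutions are the subject of Section \ref{sec:weak}. Section \ref{sec:conclusion} lists some remaining questions, and the appendix contains two technical lemmas and examples of methods.

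\section{Linearly implicit methods for the Landau--Lifshitz equation}\label{sec:methods}

Let $\Omega\subset\R^d$, $d\leq3$, be a bounded connected Lipschitz polytope. Function spaces on $\Omega$ consist of $\R^3$-valued functions unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2$. Given a bounded linear operator $K:H^1\to L^2$ and a field $f\in L^2$, we set
\begin{equation}\label{eq:energydef}
\langle u,v\rangle=(\nabla u,\nabla v)+(Ku,v)+(u,Kv),\qquad
\E(u)=\tfrac12\langle u,u\rangle-(f,u).
\end{equation}
The effective field in \eqref{eq:LL}, together with the natural boundary condition, is defined by
\begin{equation}\label{eq:H}
\forall v\in H^1,\qquad (H,v)=(f,v)-\langle m,v\rangle .
\end{equation}
Uniaxial anisotropy and the stray field correspond to operators $K$ that are bounded on $L^2$. The Dzyaloshinskii--Moriya interaction corresponds to a first order operator $K$.

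\begin{hypo}\label{hyp:coer}
The quantity $\|v\|_1=\langle v,v\rangle^{1/2}$ is a norm on $H^1$, equivalent to the usual one.
\end{hypo}

This is a normalization. Replacing $K$ by $K+\lambda I$ adds a multiple of $m$ to $H$, which does not alter \eqref{eq:LL}, and adds a constant to the energy of unit fields. By Young's inequality, Hypothesis \ref{hyp:coer} holds once $\lambda$ is large enough. For the model $H=\Delta m$, one can take $K=I/2$.

\subsection{Description of the methods}

Let $V_h\subset H^1$ be the space of continuous piecewise polynomials of degree at most $r\geq1$, on a shape regular and quasi-uniform family of simplicial meshes of size $h\leq1$. We denote by $P_h$ and $\Rh$ the projections onto $V_h$ that are orthogonal for $(\cdot,\cdot)$ and for $\langle\cdot,\cdot\rangle$, respectively. The operator $L_h:V_h\to V_h$ is defined by
\[
\forall u,v\in V_h,\qquad (L_hu,v)=-\langle u,v\rangle .
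\]
The time step is $\tau=T/N\leq1$, and $t_n=n\tau$.

\subsubsection{The underlying Gauss method}
Let $0<c_1<\dots<c_s<1$ be the Gauss points and let $\ell_1,\dots,\ell_s$ be their Lagrange polynomials. We set
\[
a_{ij}=\int_0^{c_i}\ell_j(x)\dd x,\qquad b_i=\int_0^1\ell_i(x)\dd x,\qquad t_{n,i}=t_n+c_i\tau .
\]
The weights $b_i$ are positive with sum $1$, and the quadrature is exact up to degree $2s-1$. We use two classical properties, which are proved in Lemma \ref{lem:gauss}. Let $e,G_1,\dots,G_s$ belong to a real Hilbert space with inner product $[\cdot,\cdot]$ and norm $|\cdot|$, and let $E_i=e+\tau\sum_ja_{ij}G_j$. Then
\begin{equation}\label{eq:G1}
\Big|e+\tau\sum_{i=1}^sb_iG_i\Big|^2=|e|^2+2\tau\sum_{i=1}^sb_i[G_i,E_i].
\end{equation}
Moreover, there are positive numbers $\omega_1,\dots,\omega_s$ and $\sigma$, depending only on $s$, such that
\begin{equation}\label{eq:G2}
\sum_{i,j=1}^s\omega_ia_{ij}[G_i,G_j]\geq\sigma\max_i|G_i|^2 .
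\end{equation}

\subsubsection{The auxiliary variables}
Let $\mathbb P_s$ be the space of real polynomials of degree at most $s$ in a variable $x$. Given $\theta\in\mathbb P_s$, we define $D:\mathbb P_s\to\mathbb P_s$ by
\begin{equation}\label{eq:D}
(Dp)(x)=p(x+1)-p(1)\,\theta(x).
\end{equation}
The same formula applies to polynomials with coefficients in $H^1$. The norm of such a polynomial is the largest norm of its coefficients.

\begin{hypo}\label{hyp:D}
The spectral radius of $D$ is less than $1$.
\end{hypo}

This is the strong stability condition of \cite{DL22,DL23}. The form \eqref{eq:D} is their order condition, written for polynomials instead of nodal values and with one more degree. Hypothesis \ref{hyp:D} can be met for every $s$, see Example \ref{ex:theta}. We assume Hypotheses \ref{hyp:coer} and \ref{hyp:D} throughout.

\subsubsection{The time step}
We fix $\kappa\in[0,1]$. At time $t_n$ we know an approximation $m_n\in V_h$ of $m(t_n)$, a polynomial $\Gamma_n$ of degree at most $s$ with coefficients in $V_h$ that approximates $x\mapsto m(t_n+\tau x)$, and a number $S_n\geq0$. We first set
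\begin{equation}\label{eq:freeze}
\gamma_{n,i}=\Gamma_n(c_i),\qquad \eta_n=\kappa\min\big(\tau,\sqrt{S_n}\big).
\end{equation}
We then solve for $F_{n,1},\dots,F_{n,s}\in V_h$ the linear system
\begin{equation}\label{eq:stage}
\left\{
\begin{aligned}
M_{n,i}&=m_n+\tau\sum_{j=1}^sa_{ij}F_{n,j},\\
w_{n,i}&=P_hf+L_h(M_{n,i}+\eta_nF_{n,i}),\\
F_{n,i}&=P_h\big(B(\gamma_{n,i})w_{n,i}\big),
\end{aligned}
\right.\qquad 1\leq i\leq s .
\end{equation}
Finally, with $\delta_n=\max_i\|M_{n,i}-\gamma_{n,i}\|_1$, we compute explicitly
\begin{equation}\label{eq:update}
m_{n+1}=m_n+\tau\sum_{i=1}^sb_iF_{n,i},\qquad
\Gamma_{n+1}=D\Gamma_n+\theta\,m_{n+1},\qquad
S_{n+1}=S_n+\tau\delta_n^2 .
\end{equation}
In the whole paper we write $\xi_{n,i}=\gamma_{n,i}\times w_{n,i}$.

\subsubsection{Initialization}\label{subsec:init}
We take $m_0=P_hm^0$ and $S_0=0$. Let $\Gamma^{(0)}$ be the constant polynomial $m_0$. For $l=0,\dots,2s-1$, we solve \eqref{eq:stage} with $n=0$, $\eta_0=0$ and $\gamma_{0,i}=\Gamma^{(l)}(c_i)$. We call the solution $(F_j^{(l)})_j$ and set
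\begin{equation}\label{eq:init}
\Gamma^{(l+1)}(x)=m_0+\tau\sum_{j=1}^sF_j^{(l)}\int_0^x\ell_j .
\end{equation}
The method starts from $\Gamma_0=\Gamma^{(2s)}$. This procedure is used for smooth and for rough data alike.

\subsection{Functional framework}\label{subsec:framework}

The letter $C$ denotes constants that never depend on $n$, $\tau$, $h$, $\alpha$ or $\beta$. They may depend on $\Omega$, $K$, $f$, $s$, $r$, $\theta$ and the constants of the mesh family. Other dependences are indicated where they occur.

Since $d\leq3$, we have $H^1\subset L^6$ and $H^2\subset W^{1,6}\subset L^\infty$. The space $W^{1,6}$ is stable under products, and
\begin{equation}\label{eq:product}
\|u\times v\|_1\leq C\|u\|_1\|v\|_{W^{1,6}} .
\end{equation}
We use the following standard facts about quasi-uniform meshes \cite{BS,DDW}. The projection $P_h$ is bounded on $H^1$ and on $W^{1,6}$ uniformly in $h$, and $P_hv\to v$ in $H^1$ for every $v\in H^1$. Moreover,
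\begin{gather}
\|v-P_hv\|_1+\|v-\Rh v\|_1\leq Ch^r\|v\|_{H^{r+1}},\qquad
\|v-P_hv\|_{W^{1,6}}\leq Ch\|v\|_{W^{2,6}},\label{eq:approx}\\
\forall v\in V_h,\qquad \|L_hv\|\leq Ch^{-1}\|v\|_1.\label{eq:inverse}
\end{gather}
For a smooth scalar function $\phi$ and $v\in V_h$, one has the superapproximation estimate (see Lemma \ref{lem:super})
\begin{equation}\label{eq:super}
\|(I-P_h)(\phi v)\|+h\|(I-P_h)(\phi v)\|_1\leq Ch^2\|\phi\|_{W^{r+1,\infty}}\|v\|_1 .
\end{equation}
The operator \eqref{eq:B} satisfies, pointwise and for all vectors $\gamma$ and $w$,
\begin{equation}\label{eq:Bprop}
w\cdot B(\gamma)w=\alpha|\gamma\times w|^2,\qquad \gamma\cdot B(\gamma)w=0 .
\end{equation}

Strong stability enters through the next lemma.

\begin{lemma}\label{lem:D}
Let $\Pi_k$ and $y_k$ be polynomials of degree at most $s$ with coefficients in $H^1$, such that $\Pi_{k+1}=D\Pi_k+y_k$ for $n_0\leq k<n$. Then
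\[
\|\Pi_n\|_1\leq C\Big(\|\Pi_{n_0}\|_1+\max_{n_0\leq k<n}\|y_k\|_1\Big),\qquad
\sum_{k=n_0}^{n}\|\Pi_k\|_1^2\leq C\Big(\|\Pi_{n_0}\|_1^2+\sum_{k=n_0}^{n-1}\|y_k\|_1^2\Big).
\]
\end{lemma}

\begin{proof}
By Hypothesis \ref{hyp:D}, the entries of the matrix $D^j$ are bounded by $Cq^j$ for some $q<1$. Hence
\[
\|\Pi_k\|_1\leq Cq^{k-n_0}\|\Pi_{n_0}\|_1+C\sum_{j=n_0}^{k-1}q^{k-1-j}\|y_j\|_1 .
\]
Both bounds follow from Young's inequality for convolutions.
\end{proof}

\section{Convergence to smooth solutions}\label{sec:smooth}

\subsection{Consistency and convergence errors}\label{subsec:cons}

The error bound is proved under the following assumption. Primes on $m$ and $H$ denote time derivatives.

\begin{hypo}\label{hyp:reg}
The problem \eqref{eq:LL}, \eqref{eq:H} has a solution with $m\in C^{s+2}([0,T];H^{r+1})$ and $H\in C^{s+1}([0,T];H^{r+1})$.
\end{hypo}

For $v=m$ or $v=H$, we introduce the Taylor and collocation polynomials
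\[
\pi_n[v](x)=\sum_{j=0}^s\frac{(\tau x)^j}{j!}v^{(j)}(t_n),\qquad
\chi_n[v](x)=v(t_n)+\tau\sum_{j=1}^sv'(t_{n,j})\int_0^x\ell_j .
\]

\begin{definition}
For $0\leq n<N$, the consistency errors are
\begin{align*}
R_n^1&=D\pi_n[m]+\theta\,m(t_{n+1})-\pi_{n+1}[m],\\
R_n^2[v]&=\chi_n[v]-\pi_n[v],\\
R_n^3&=m(t_{n+1})-m(t_n)-\tau\sum_{i=1}^sb_im'(t_{n,i}).
\end{align*}
\end{definition}

\begin{proposition}\label{prop:cons}
Under Hypothesis \ref{hyp:reg}, the quantities $R_n^1$, $R_n^2[v]$ and $\pi_n[v](c_i)-v(t_{n,i})$ are bounded in $H^{r+1}$ by $C\tau^{s+1}$, and $R_n^3$ is bounded in $H^{r+1}$ by $C\tau^{s+2}$. The constant depends on the norms in Hypothesis \ref{hyp:reg}.
\end{proposition}

\begin{proof}
Each of the first three quantities is a fixed linear combination of values of $\tau^jv^{(j)}$, $0\leq j\leq s$, at points of $[t_n,t_{n+1}]$. It vanishes when $v$ is a polynomial in time of degree at most $s$. For $R_n^1$ this follows from \eqref{eq:D}. Subtracting from $v$ its Taylor polynomial at $t_n$ gives the bound. The error $R_n^3$ vanishes up to degree $2s\geq s+1$, and the same argument gives one more power of $\tau$.
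\end{proof}

The convergence errors are
\[
e_n=m_n-\Rh m(t_n),\qquad \Pi_n=\Gamma_n-\pi_n[m],\qquad Z_n=\max_{0\leq k\leq n}\|e_k\|_1 .
\]
We also set $\eps=\tau^{s+1}+h^r$.

\subsection{Analysis of the linear step}\label{subsec:step}

\subsubsection{A stability estimate that is independent of the frozen coefficient}
We study \eqref{eq:stage} with two kinds of source terms. The first kind is measured in $H^1$. The second kind has the structure of the damping term, and is only measured in $L^2$.

\begin{lemma}\label{lem:step}
Let $0\leq\eta\leq\tau\leq1$. Let $e,\gamma_i,g_i\in V_h$ and $k_i\in L^2$ for $1\leq i\leq s$. The system
\begin{equation}\label{eq:pert}
E_i=e+\tau\sum_{j=1}^sa_{ij}G_j,\quad
z_i=L_h(E_i+\eta G_i),\quad
G_i=P_h\big(B(\gamma_i)z_i+\alpha\,\gamma_i\times k_i\big)+g_i
\end{equation}
has a unique solution $(G_i)_i\in V_h^s$. With $\Lambda=\max_i(\|k_i\|+\|g_i\|_1)$, it satisfies
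\begin{align}
\max_i\|\tau G_i\|_1&\leq C\big(\|e\|_1+\sqrt\tau\,\Lambda\big),\label{eq:stepA}\\
\Big\|e+\tau\sum_{i=1}^sb_iG_i\Big\|_1^2&\leq(1+C\tau)\|e\|_1^2+C\tau\Lambda^2,\label{eq:stepB}
\end{align}
where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
Consider a solution, and take the $L^2$ inner product of the last equation in \eqref{eq:pert} with $z_i\in V_h$. The definition of $L_h$ and \eqref{eq:Bprop} give
\begin{equation}\label{eq:key}
\langle G_i,E_i\rangle+\eta\|G_i\|_1^2+\alpha\|\gamma_i\times z_i\|^2
=\alpha(k_i,\gamma_i\times z_i)+\langle g_i,E_i+\eta G_i\rangle .
\end{equation}
Let $X=\max_i\|\tau G_i\|_1$. Since $\eta\leq\tau$, we have $\|E_i+\eta G_i\|_1\leq\|e\|_1+CX$. The first term on the right of \eqref{eq:key} is at most $\alpha\|\gamma_i\times z_i\|^2+\Lambda^2/4$. Therefore
\begin{equation}\label{eq:key2}
\langle G_i,E_i\rangle\leq C\Lambda^2+C\Lambda(\|e\|_1+X).
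\end{equation}
We multiply by $\tau\omega_i$, sum over $i$ and use \eqref{eq:G2}. This yields
\[
\sigma X^2\leq CX\|e\|_1+C\tau\Lambda^2+C\tau\Lambda(\|e\|_1+X),
\]
and \eqref{eq:stepA} follows by Young's inequality. In particular, zero data give $G_i=0$. As the system is linear, square and finite dimensional, it has a unique solution. Finally, \eqref{eq:stepA} shows that the right-hand side of \eqref{eq:key2} is at most $C(\|e\|_1^2+\Lambda^2)$. Inserting this in \eqref{eq:G1} proves \eqref{eq:stepB}.
\end{proof}

\subsubsection{Well-posedness and energy balance}

\begin{proposition}\label{prop:energy}
Let $m^0\in H^1$. The method \eqref{eq:freeze}--\eqref{eq:init} is well defined, and for all $n$,
\begin{equation}\label{eq:balance}
\E(m_{n+1})+\tau\sum_{i=1}^sb_i\Big(\alpha\|\xi_{n,i}\|^2+\eta_n\|F_{n,i}\|_1^2\Big)=\E(m_n).
\end{equation}
Moreover, with a constant that depends on $\|m^0\|_1$ but not on $T$,
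\begin{gather}
\|m_n\|_1+\|\Gamma_n\|_1+\|M_{n,i}\|_1+\|\tau F_{n,i}\|_1\leq C,\label{eq:boundA}\\
\tau\sum_{n=0}^{N-1}\sum_{i=1}^s\Big(\alpha\|\xi_{n,i}\|^2+\eta_n\|F_{n,i}\|_1^2\Big)\leq C.\label{eq:boundB}
\end{gather}
\end{proposition}

\begin{proof}
Let $u_f\in V_h$ satisfy $\langle u_f,v\rangle=(f,v)$ for all $v\in V_h$. Then $P_hf=-L_hu_f$ and $\|u_f\|_1\leq C$. Furthermore,
\[
\forall v\in V_h,\qquad \E(v)=\tfrac12\|v-u_f\|_1^2-\tfrac12\|u_f\|_1^2 .
\]
The system \eqref{eq:stage} is \eqref{eq:pert} with $e=m_n-u_f$, $G_i=F_{n,i}$, $z_i=w_{n,i}$ and $k_i=g_i=0$. It thus has a unique solution, and \eqref{eq:balance} follows from \eqref{eq:key} and \eqref{eq:G1}. Hence $\|m_n-u_f\|_1$ does not increase, which gives the bound on $m_n$ and \eqref{eq:boundB}. Estimate \eqref{eq:stepA} bounds $\tau F_{n,i}$, and so $M_{n,i}$. It also bounds $\tau F_j^{(l)}$ in \eqref{eq:init}, and so $\Gamma_0$. The bound on $\Gamma_n$ now follows from \eqref{eq:update} and Lemma \ref{lem:D}.
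\end{proof}

\begin{remark}
For $\alpha=\kappa=0$, the energy is conserved exactly.
\end{remark}

\subsubsection{The error equation}

\begin{proposition}\label{prop:erroreq}
Assume Hypothesis \ref{hyp:reg}. Let $(F_i)_i$ solve \eqref{eq:stage} at step $n$, with arbitrary $\gamma_i\in V_h$ and $\eta\in[0,\tau]$ in place of $\gamma_{n,i}$ and $\eta_n$. Then the functions $G_i=F_i-\Rh m'(t_{n,i})$ solve \eqref{eq:pert} with $e=e_n$ and with source terms such that
\begin{equation}\label{eq:Lambda}
\Lambda\leq C\Big(\max_i\|\gamma_i-m(t_{n,i})\|_1+\eta+\eps\Big).
\end{equation}
The constant depends on the norms in Hypothesis \ref{hyp:reg}, but not on the $\gamma_i$.
\end{proposition}

\begin{proof}
Write $M_i$ and $w_i$ for the other unknowns of \eqref{eq:stage}, and set $u_i=m(t_{n,i})$ and $\psi_i=H(t_{n,i})$. By \eqref{eq:H} and its time derivative,
\[
P_hf+L_h\Rh m=P_hH,\qquad L_h\Rh m'=P_hH'.
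\]
Consequently,
\[
\hat w_i:=P_hf+L_h\Rh\big(\chi_n[m](c_i)+\eta\,m'(t_{n,i})\big)
=P_h\big(\chi_n[H](c_i)+\eta H'(t_{n,i})\big).
\]
The boundedness of $P_h$, the estimate \eqref{eq:approx} and Proposition \ref{prop:cons} give
\begin{equation}\label{eq:what}
\|\hat w_i\|_{W^{1,6}}\leq C,\qquad \|\hat w_i-\psi_i\|_1\leq C(\eta+\eps).
\end{equation}
The functions $E_i=M_i-\Rh\chi_n[m](c_i)$ and $z_i=w_i-\hat w_i$ satisfy the first two equations of \eqref{eq:pert}. Since $m'(t_{n,i})=B(u_i)\psi_i$, we also have
\[
G_i=P_h\big(B(\gamma_i)z_i\big)+P_h\big(B(\gamma_i)\hat w_i-B(u_i)\psi_i\big)+(P_h-\Rh)m'(t_{n,i}).
\]
We define
\[
k_i=u_i\times\psi_i-\gamma_i\times\hat w_i=(u_i-\gamma_i)\times\hat w_i+u_i\times(\psi_i-\hat w_i).
\]
Substituting $\gamma_i\times\hat w_i=u_i\times\psi_i-k_i$ in \eqref{eq:B}, we find
\[
B(\gamma_i)\hat w_i-B(u_i)\psi_i=\alpha\,\gamma_i\times k_i+\beta k_i-\alpha(\gamma_i-u_i)\times(u_i\times\psi_i).
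\]
The last equation of \eqref{eq:pert} therefore holds with
\[
g_i=P_h\big(\beta k_i-\alpha(\gamma_i-u_i)\times(u_i\times\psi_i)\big)+(P_h-\Rh)m'(t_{n,i}).
\]
The fields $u_i$, $\hat w_i$ and $u_i\times\psi_i$ are bounded in $W^{1,6}$. By \eqref{eq:product} and \eqref{eq:what}, the norm $\|k_i\|_1$ is bounded by the right-hand side of \eqref{eq:Lambda}. The same holds for $\|g_i\|_1$, by \eqref{eq:product}, \eqref{eq:approx} and the boundedness of $P_h$ on $H^1$.
\end{proof}

The only term that is quadratic in $\gamma_i$ is $\alpha\,\gamma_i\times k_i$, and Lemma \ref{lem:step} absorbs it in the damping. This is why \eqref{eq:Lambda} is linear in the error, with no smallness assumption.

\subsection{Hypotheses and main result}\label{subsec:result}

\begin{theorem}\label{th:smooth}
Let $s,r\geq1$ and $\alpha,\beta,\kappa\in[0,1]$. Assume Hypotheses \ref{hyp:coer}, \ref{hyp:D} and \ref{hyp:reg}. For all $\tau=T/N\leq1$ and all $h\leq1$, the method \eqref{eq:freeze}--\eqref{eq:init} satisfies
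\begin{equation}\label{eq:main}
\max_{0\leq n\leq N}\|m_n-m(t_n)\|_{H^1}\leq C\big(\tau^{s+1}+h^r\big).
\end{equation}
The constant depends on $T$ and on the norms in Hypothesis \ref{hyp:reg}. It does not otherwise depend on $\alpha$ or $\beta$, and it does not depend on $\kappa$.
\end{theorem}

In particular, $|m_n|-1$ is of size $O(\tau^{s+1}+h^r)$ in $L^6$.

\subsection{Proof of Theorem \ref{th:smooth}}\label{subsec:proof}

We first estimate the starting values, and then propagate the errors.

\medskip\noindent{\bf First part.}
By \eqref{eq:approx}, we have $\|e_0\|_1\leq C\eps$. Let $p_l=\|\Gamma^{(l)}-\pi_0[m]\|_1$, so that $p_0\leq C(\tau+h^r)$. With $G_j^{(l)}=F_j^{(l)}-\Rh m'(t_{0,j})$, formula \eqref{eq:init} reads
\[
\Gamma^{(l+1)}-\pi_0[m]=e_0+\tau\sum_{j=1}^sG_j^{(l)}\int_0^x\ell_j+\big(\Rh\chi_0[m]-\pi_0[m]\big).
\]
The last term is bounded in $H^1$ by $C\eps$, by Proposition \ref{prop:cons} and \eqref{eq:approx}. By Propositions \ref{prop:cons} and \ref{prop:erroreq}, the $G_j^{(l)}$ solve \eqref{eq:pert} with $\Lambda\leq C(p_l+\eps)$. Then \eqref{eq:stepA} gives
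\[
p_{l+1}\leq C\eps+C\sqrt\tau\,p_l .
\]
After $2s$ iterations, we obtain
\begin{equation}\label{eq:Pi0}
\|\Pi_0\|_1=p_{2s}\leq C\eps+C\tau^s(\tau+h^r)\leq C\eps .
\end{equation}

\medskip\noindent{\bf Second part.}
Let $0\leq n<N$, and set $\mathcal Y_n=Z_n^2+S_n+\eps^2$. From \eqref{eq:update} and the definition of $R_k^1$, we get
\[
\Pi_{k+1}=D\Pi_k+\theta\big(m_{k+1}-m(t_{k+1})\big)+R_k^1 .
\]
Lemma \ref{lem:D}, Proposition \ref{prop:cons}, \eqref{eq:approx} and \eqref{eq:Pi0} yield $\|\Pi_n\|_1\leq C(Z_n+\eps)$. Hence
\begin{equation}\label{eq:gammaerr}
\max_i\|\gamma_{n,i}-m(t_{n,i})\|_1\leq C(Z_n+\eps).
\end{equation}
Recall that $\eta_n\leq\sqrt{S_n}$. By Proposition \ref{prop:erroreq}, the functions $G_i=F_{n,i}-\Rh m'(t_{n,i})$ solve \eqref{eq:pert} with $e=e_n$ and $\Lambda^2\leq C\mathcal Y_n$. Moreover,
\[
e_{n+1}=e_n+\tau\sum_{i=1}^sb_iG_i-\Rh R_n^3,\qquad \|\Rh R_n^3\|_1\leq C\tau\eps .
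\]
We use \eqref{eq:stepB} and the inequality $(a+b)^2\leq(1+\tau)a^2+(1+1/\tau)b^2$ to obtain $\|e_{n+1}\|_1^2\leq\|e_n\|_1^2+C\tau\mathcal Y_n$. Thus
\begin{equation}\label{eq:Zrec}
Z_{n+1}^2\leq Z_n^2+C\tau\mathcal Y_n .
\end{equation}
It remains to estimate the growth of $S_n$. We write
\[
M_{n,i}-\gamma_{n,i}=\Big(e_n+\tau\sum_{j=1}^sa_{ij}G_j\Big)
+\big(\Rh\chi_n[m](c_i)-m(t_{n,i})\big)+\big(m(t_{n,i})-\gamma_{n,i}\big).
\]
The first term is controlled by \eqref{eq:stepA}, the second by Proposition \ref{prop:cons} and \eqref{eq:approx}, and the third by \eqref{eq:gammaerr}. We find $\delta_n^2\leq C\mathcal Y_n$, so that $S_{n+1}\leq S_n+C\tau\mathcal Y_n$. Together with \eqref{eq:Zrec}, this gives
\[
\mathcal Y_{n+1}\leq(1+C\tau)\mathcal Y_n .
\]
Since $\mathcal Y_0\leq C\eps^2$, we conclude that $\mathcal Y_N\leq Ce^{CT}\eps^2$. With \eqref{eq:approx}, this proves \eqref{eq:main}. \qed

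\section{Convergence to weak solutions}\label{sec:weak}

In this section we only assume that $m^0\in H^1$ and $|m^0|=1$ almost everywhere. We write $\Omega_T=(0,T)\times\Omega$.

\subsection{Weak solutions and main result}

For $m\in L^\infty(0,T;H^1)$, the weak form of $m\times H$ is the linear functional
\begin{equation}\label{eq:xi}
\xi(\varphi)=\int_0^T\Big((f,\varphi\times m)-\langle m,\varphi\times m\rangle\Big)\dd t,
\qquad \varphi\in C^\infty(\overline{\Omega_T};\R^3).
\end{equation}

\begin{definition}\label{def:weak}
A function $m\in L^\infty(0,T;H^1)\cap C([0,T];L^2)$ is a weak solution of \eqref{eq:LL} if the following conditions hold. Terms carrying the factor $\alpha$ are omitted when $\alpha=0$.
\begin{enumerate}
\item One has $m(0)=m^0$, and $|m|=1$ almost everywhere.
\item If $\alpha>0$, then $\xi$ is represented by a function of $L^2(\Omega_T)$ such that $m\cdot\xi=0$ almost everywhere.
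\item The equation $\partial_tm=-\beta\xi-\alpha\,m\times\xi$ holds against all $\varphi\in C^\infty(\overline{\Omega_T};\R^3)$ that vanish at $t=0$ and $t=T$.
\item For all $t\in[0,T]$, one has $\E(m(t))+\alpha\int_0^t\|\xi\|^2\leq\E(m^0)$.
\end{enumerate}
\end{definition}

For $\alpha>0$, these conditions imply that $m\in H^1(\Omega_T)$, with
\[
|\partial_tm|^2=(\alpha^2+\beta^2)|\xi|^2,\qquad
\beta\,\partial_tm-\alpha\,m\times\partial_tm=-(\alpha^2+\beta^2)\xi .
\]
This is the Gilbert form of the equation, so that $m$ is a weak solution in the sense of Alouges and Soyeur \cite{AS}.

Let $m^{\tau,h}$ be the continuous function of time that is affine on each $[t_n,t_{n+1}]$ and equals $m_n$ at $t_n$.

\begin{theorem}\label{th:weak}
Let $s,r\geq1$, $\alpha,\beta\in[0,1]$ and $\kappa\in(0,1]$ be fixed. Assume Hypotheses \ref{hyp:coer} and \ref{hyp:D}, and let $m^0\in H^1$ satisfy $|m^0|=1$. Every sequence $(\tau,h)\to(0,0)$ has a subsequence along which $m^{\tau,h}$ converges to a weak solution of \eqref{eq:LL}, strongly in $C([0,T];L^2)$ and weakly-$*$ in $L^\infty(0,T;H^1)$.
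\end{theorem}

From now on, constants may depend on $T$, $\kappa$ and $\|m^0\|_1$. We set
\[
Y_{n,i}=M_{n,i}+\eta_nF_{n,i},\qquad \mu_n=\max_i\|\tau F_{n,i}\| .
\]
Note that $\mu_n$ is an $L^2$ norm. By \eqref{eq:boundA} and $\eta_n\leq\tau$, we have $\|Y_{n,i}\|_1\leq C$.

\subsection{The effect of the viscosity}

We begin with a bound in a negative norm. Since $w_{n,i}\in V_h$, the second equation of \eqref{eq:stage} gives, for $v\in W^{1,6}$,
\begin{equation}\label{eq:xiweak}
(\xi_{n,i},v)=(w_{n,i},v\times\gamma_{n,i})
=\big(f,P_h(v\times\gamma_{n,i})\big)-\big\langle Y_{n,i},P_h(v\times\gamma_{n,i})\big\rangle .
\end{equation}
By \eqref{eq:product} and \eqref{eq:boundA}, this is at most $C\|v\|_{W^{1,6}}$ in absolute value. Since $W^{1,6}\subset L^\infty$, we deduce that
\begin{equation}\label{eq:dual}
\big|(B(\gamma_{n,i})w_{n,i},v)\big|\leq C\big(1+\alpha\|\xi_{n,i}\|\big)\|v\|_{W^{1,6}} .
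\end{equation}
Let $\|\cdot\|_*$ be the norm of the dual space of $H^2$. We apply \eqref{eq:dual} to $P_hv$ with $v\in H^2$, and use \eqref{eq:boundB}. This gives
\begin{equation}\label{eq:dualF}
\tau\sum_{n=0}^{N-1}\sum_{i=1}^s\|F_{n,i}\|_*^2\leq C .
\end{equation}

\begin{proposition}\label{prop:visc}
One has $\sum_{n=0}^{N-1}\delta_n^2\leq C$. Moreover, as $\tau\to0$ and uniformly in $h$,
\[
\max_{0\leq n<N}\mu_n\to0,\qquad \sum_{n=0}^{N-1}\delta_n\mu_n\to0 .
\]
\end{proposition}

\begin{proof}
Let $\nu\geq1$ be the first index such that $S_\nu\geq\tau^2$, and let $\nu=N$ if there is none up to $N$. Since $S_{\nu-1}<\tau^2$, we have
\begin{equation}\label{eq:before}
\sum_{n=0}^{\nu-2}\delta_n^2\leq\tau,\qquad
\sum_{n=0}^{\nu-2}\delta_n\leq\sqrt{N\tau}=\sqrt T .
\end{equation}
By \eqref{eq:boundA}, $\delta_{\nu-1}\leq C$. The sequence $(S_n)$ is nondecreasing, so $\eta_n=\kappa\tau$ for $\nu\leq n<N$. Hence \eqref{eq:boundB} yields
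\begin{equation}\label{eq:after}
\sum_{n=\nu}^{N-1}\sum_{i=1}^s\|\tau F_{n,i}\|_1^2\leq C .
\end{equation}
We regard $m_n$ as a constant polynomial. As $D1=1-\theta$, the update \eqref{eq:update} can be written
\[
\Gamma_{n+1}-m_{n+1}=D(\Gamma_n-m_n)+(\theta-1)(m_{n+1}-m_n).
\]
Lemma \ref{lem:D} with $n_0=\nu$, together with \eqref{eq:boundA} and \eqref{eq:after}, shows that $\sum_{n=\nu}^{N-1}\|\Gamma_n-m_n\|_1^2\leq C$. Since
\[
\delta_n\leq C\|\Gamma_n-m_n\|_1+C\max_i\|\tau F_{n,i}\|_1,
\]
we obtain $\sum_{n=\nu}^{N-1}\delta_n^2\leq C$. This proves the first claim.

The embedding $H^1\subset L^2$ is compact. By Ehrling's lemma, for every $\lambda>0$ there is $C_\lambda$ such that $\|v\|^2\leq\lambda\|v\|_1^2+C_\lambda\|v\|_*^2$ for all $v\in H^1$. We apply this to $\tau F_{n,i}$ and use \eqref{eq:boundA}, \eqref{eq:after} and \eqref{eq:dualF}. We get
\[
\max_{0\leq n<N}\mu_n^2+\sum_{n=\nu}^{N-1}\mu_n^2\leq C\lambda+CC_\lambda\tau .
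\]
As $\lambda$ is arbitrary, the left-hand side tends to $0$ with $\tau$. Finally, by \eqref{eq:before} and the Cauchy--Schwarz inequality,
\[
\sum_{n=0}^{N-1}\delta_n\mu_n\leq(\sqrt T+C)\max_{0\leq n<N}\mu_n
+C\Big(\sum_{n=\nu}^{N-1}\mu_n^2\Big)^{1/2},
\]
which tends to $0$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{th:weak}}

We denote by $\gamma_i$, $Y_i$ and $\xi_i$ the step functions that equal $\gamma_{n,i}$, $Y_{n,i}$ and $\xi_{n,i}$ on $(t_n,t_{n+1})$.

\medskip\noindent{\bf First part: compactness.}
By \eqref{eq:boundA} and \eqref{eq:dualF}, $m^{\tau,h}$ is bounded in $L^\infty(0,T;H^1)$ and $\partial_tm^{\tau,h}$ is bounded in $L^2(0,T;(H^2)')$. By the Aubin--Lions--Simon lemma \cite{Simon}, such a family is relatively compact in $C([0,T];L^2)$. A subsequence therefore converges to some $m$ in the two topologies of the statement, and $m(0)=m^0$.

Proposition \ref{prop:visc}, \eqref{eq:boundB} and $\eta_n\leq\tau$ give
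\begin{equation}\label{eq:strong}
\int_0^T\|Y_i-\gamma_i\|_1^2\dd t\leq2\tau\sum_n\delta_n^2+2\tau\sum_n\eta_n^2\|F_{n,i}\|_1^2\leq C\tau .
\end{equation}
Moreover, $\|Y_i-m^{\tau,h}\|\leq C\max_n\mu_n\to0$. Hence $Y_i$ and $\gamma_i$ converge to $m$, strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$.

\medskip\noindent{\bf Second part: the unit length.}
Let $\phi$ be a smooth scalar function on $\overline\Omega$. We apply \eqref{eq:G1} in $\R^3$ at each point of $\Omega$, multiply by $\phi$ and integrate:
\[
\int_\Omega\phi\big(|m_{n+1}|^2-|m_n|^2\big)
=2\tau\sum_{i=1}^sb_i\Big(\big(\phi(M_{n,i}-\gamma_{n,i}),F_{n,i}\big)+\big(\phi\gamma_{n,i},F_{n,i}\big)\Big).
\]
The first terms on the right contribute at most $C\delta_n\mu_n$. For the second ones, let $y=(P_h-I)(\phi\gamma_{n,i})$. By \eqref{eq:stage} and the second identity in \eqref{eq:Bprop},
\[
(\phi\gamma_{n,i},F_{n,i})=\big(y,B(\gamma_{n,i})w_{n,i}\big).
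\]
By \eqref{eq:super}, we have $\|y\|_{L^3}\leq\|y\|^{1/2}\|y\|_{L^6}^{1/2}\leq Ch^{3/2}$. By \eqref{eq:inverse}, we have $\|w_{n,i}\|\leq Ch^{-1}$. H\"older's inequality then gives
\[
|(\phi\gamma_{n,i},F_{n,i})|\leq\|y\|_{L^3}\|\gamma_{n,i}\|_{L^6}\big(\|w_{n,i}\|+\alpha\|\xi_{n,i}\|\big)
\leq Ch^{1/2}\big(1+\alpha\|\xi_{n,i}\|\big).
\]
We sum over the steps and use \eqref{eq:boundB} and Proposition \ref{prop:visc}:
\[
\max_{0\leq n\leq N}\Big|\int_\Omega\phi\big(|m_n|^2-|m_0|^2\big)\Big|
\leq C\sum_{n=0}^{N-1}\delta_n\mu_n+Ch^{1/2}\to0 .
\]
It follows that $|m(t)|=|m^0|=1$ almost everywhere, for every $t$.

\medskip\noindent{\bf Third part: the equation and the energy inequality.}
Let $\varphi\in C^\infty(\overline{\Omega_T};\R^3)$. We use \eqref{eq:xiweak} with $v=\varphi(t)$, and remove $P_h$ by applying \eqref{eq:super} to each component. This gives
\begin{equation}\label{eq:limit}
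\int_0^T(\xi_i,\varphi)\dd t=\int_0^T\Big((f,\varphi\times\gamma_i)-\langle Y_i,\varphi\times\gamma_i\rangle\Big)\dd t+O(h).
\end{equation}
The functions $Y_i$ and $\varphi\times\gamma_i$ converge strongly in $L^2(\Omega_T)$, and their images under $K$ converge weakly in $L^2(\Omega_T)$. So the terms containing $f$ and $K$ pass to the limit. For the gradient term, we use $\partial_j\gamma_i\cdot(\varphi\times\partial_j\gamma_i)=0$ to write
\[
\big(\nabla Y_i,\nabla(\varphi\times\gamma_i)\big)
=\sum_{j=1}^d\big(\partial_jY_i,\partial_j\varphi\times\gamma_i\big)
+\sum_{j=1}^d\big(\partial_j(Y_i-\gamma_i),\varphi\times\partial_j\gamma_i\big).
\]
After integration in time, the second sum tends to $0$ by \eqref{eq:strong}. The first sum pairs a weakly convergent sequence with a strongly convergent one. Its limit is the time integral of
\[
\sum_{j=1}^d(\partial_jm,\partial_j\varphi\times m)=\big(\nabla m,\nabla(\varphi\times m)\big).
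\]
Thus, for each $i$, the left-hand side of \eqref{eq:limit} converges to $\xi(\varphi)$, defined in \eqref{eq:xi}.

If $\alpha>0$, then $\xi_i$ is bounded in $L^2(\Omega_T)$ by \eqref{eq:boundB}. Hence $\xi\in L^2(\Omega_T)$, and $\xi_i$ converges to $\xi$ weakly in this space. Since $\gamma_i\to m$ strongly, $\gamma_i\times\xi_i$ and $\gamma_i\cdot\xi_i$ converge weakly in $L^1(\Omega_T)$ to $m\times\xi$ and $m\cdot\xi$. As $\gamma_i\cdot\xi_i=0$, condition (2) of Definition \ref{def:weak} holds.

Assume now that $\varphi$ vanishes at $t=0$ and $t=T$. By \eqref{eq:stage} and \eqref{eq:update},
\[
\int_0^T(m^{\tau,h},\partial_t\varphi)\dd t
=\sum_{i=1}^sb_i\int_0^T\big(\beta\xi_i+\alpha\,\gamma_i\times\xi_i,P_h\varphi\big)\dd t .
\]
By \eqref{eq:dual}, \eqref{eq:approx} and \eqref{eq:boundB}, replacing $P_h\varphi$ by $\varphi$ changes the right-hand side by $O(h)$. Passing to the limit proves condition (3).

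Finally, let $t\in[0,T]$, and let $t_n$ be the first grid point such that $t_n\geq t$. By \eqref{eq:balance},
\[
\E(m_n)+\alpha\sum_{i=1}^sb_i\int_0^t\|\xi_i\|^2\leq\E(P_hm^0).
\]
The right-hand side tends to $\E(m^0)$. The function $m_n$ tends to $m(t)$ in $L^2$, hence weakly in $H^1$. Condition (4) follows by weak lower semicontinuity. \qed

\section{Conclusion and future works}\label{sec:conclusion}

Freezing the coefficient of the Landau--Lifshitz equation by a strongly stable explicit recursion leads to linear, energy stable methods of every order. Their error bound involves neither a damping threshold nor a relation between the time step and the mesh size. An explicitly updated viscosity makes the same methods converge to weak solutions, including in the undamped case.

Several questions are not addressed here. The methods do not preserve the unit length exactly, and the dissipated functional is the quadratic extension \eqref{eq:energydef} of the physical energy to fields of arbitrary length. We do not know whether Theorem \ref{th:weak} remains true for $\kappa=0$. Time dependent applied fields, variable steps and an explicit treatment of the stray field would be useful in practice. This paper contains no numerical experiments, and the efficiency of the methods remains to be assessed.

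\section{Appendix}

\subsection{Two technical lemmas}

Both lemmas are classical. For the first one, see \cite[Chapter IV]{HW}.

\begin{lemma}\label{lem:gauss}
The Gauss method satisfies \eqref{eq:G1} and \eqref{eq:G2}.
\end{lemma}

\begin{proof}
By expansion in an orthonormal basis, it suffices to treat real numbers, with $\sum_i|G_i|^2$ in place of $\max_i|G_i|^2$ in \eqref{eq:G2}. Let $p(x)=e+\tau\sum_jG_j\int_0^x\ell_j$, so that $p(c_i)=E_i$ and $p'(c_i)=\tau G_i$. The polynomial $pp'$ has degree at most $2s-1$. Therefore
\[
p(1)^2-p(0)^2=2\int_0^1pp'=2\sum_ib_ip(c_i)p'(c_i),
\]
which is \eqref{eq:G1}. Now take $e=0$, $\tau=1$ and $\omega_i=b_i(1-c_i)/c_i$. Since $p(0)=0$, the function $(1-x)pp'/x$ is a polynomial of degree at most $2s-1$. An integration by parts gives
\[
\sum_{i,j}\omega_ia_{ij}G_iG_j=\int_0^1\frac{1-x}{x}\,p(x)p'(x)\dd x=\frac12\int_0^1\frac{p(x)^2}{x^2}\dd x .
\]
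This is a positive definite quadratic form in $(G_1,\dots,G_s)$, which proves \eqref{eq:G2}.
\end{proof}

\begin{lemma}\label{lem:super}
The estimate \eqref{eq:super} holds.
\end{lemma}

\begin{proof}
Let $I_h$ be the Lagrange interpolation operator and let $\mathcal T$ be an element of the mesh. On $\mathcal T$, the derivatives of order $r+1$ of $v$ vanish. For $j\in\{0,1\}$, the interpolation estimate, the Leibniz formula and the inverse inequality give
\begin{align*}
\|(I-I_h)(\phi v)\|_{H^j(\mathcal T)}
&\leq Ch^{r+1-j}\|\phi\|_{W^{r+1,\infty}}\|v\|_{H^r(\mathcal T)}\\
&\leq Ch^{2-j}\|\phi\|_{W^{r+1,\infty}}\|v\|_{H^1(\mathcal T)} .
\end{align*}
We square and sum over the elements. We conclude with the identity $I-P_h=(I-P_h)(I-I_h)$ and the boundedness of $P_h$ on $L^2$ and $H^1$.
\end{proof}

\subsection{Examples of methods}

\begin{example}[An admissible update for every $s$]\label{ex:theta}
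Let $\theta(x)=(x+1)\cdots(x+s)/s!$. Then $(Dp)(0)=0$, and $(Dp)(-j)=p(1-j)$ for $1\leq j\leq s$. Hence $D^{s+1}p$ vanishes at $0,-1,\dots,-s$, so that $D^{s+1}=0$ and Hypothesis \ref{hyp:D} holds. For $n\geq s$, the polynomial $\Gamma_n$ takes the values $m_n,\dots,m_{n-s}$ at these points. Updates with other spectra are constructed in \cite{DL22}.
\end{example}

\begin{example}[Order two with one stage]
For $s=1$, one has $c_1=a_{11}=1/2$ and $b_1=1$. With $\theta(x)=1+x$, the frozen coefficient is $\gamma_{n,1}=\frac32m_n-\frac12m_{n-1}$ for $n\geq1$.
\end{example}

\begin{example}[Order three with two stages]
For $s=2$, one can take $\theta(x)=(x+1)(x+2)/2$ with the Gauss tableau
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|cc}
\frac12-\frac{\sqrt3}{6}&\frac14&\frac14-\frac{\sqrt3}{6}\\
\frac12+\frac{\sqrt3}{6}&\frac14+\frac{\sqrt3}{6}&\frac14\\
\hline
&\frac12&\frac12
\end{array}.
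\]
\end{example}

\end{document}
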